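\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RG}{R\Gamma}

\title{A short proof of the intersection formula\\ for Lagrangian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"urmann's intersection formula computes the Euler characteristic of the real
vanishing cycles of a constructible complex along a compact set, under a
hypothesis on the support of the characteristic cycle alone. We give a short
proof, valid for o-minimal structures and for analytic and Nash geometric
categories. A penalty term makes the function proper, and a convexity argument
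in the plane shows that this term leaves the vanishing cycles unchanged. No
estimate for the characteristic cycle of a truncated complex is needed, and it is
enough for the function to be of class $C^1$.
\end{abstract}

\section*{Introduction}

The subject of this note is the following theorem of Sch\"urmann
\cite[thm.~0.1]{Sch04}. We state the subanalytic case here. The full version, for
\emph{o-minimal structures} and \emph{analytic or Nash geometric categories}
\cite[thm.~2.1]{Sch04}, is proved below as theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
Let $\F$ be a bounded subanalytically constructible complex of sheaves of vector
spaces, with finite dimensional stalks, on a real analytic manifold $X$ of
dimension $n$. Let $f:X\to\R$ be a subanalytic $C^1$-function, and let
$K\subset\{f=0\}$ be a compact subanalytic set containing every $x$ with
$df_x\in|CC(\F)|$. Then
\begin{equation}\label{eq:main}
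\chi\bigl(\RG(K,\RG_{\{f\ge0\}}\F)\bigr)
=\sharp\bigl([df(X)]\cap[CC(\F)]\bigr).
\end{equation}
\end{thm}

Our notation and signs are those of \cite[chap.~IX]{KS} and \cite{Sch04}:
\begin{enumerate}
\item $\pi:T^*X\to X$ is the projection, and
$[CC(\F)]\in H^n_{|CC(\F)|}(T^*X,\pi^{-1}or_X)$ is the \emph{characteristic
cycle}, with support $|CC(\F)|$.
\item $[df(X)]\in H^n_{df(X)}(T^*X,or_{T^*X/X})$ is the class of the graph of
$df$.
\item The cup product of the two classes has compact support. Its image under
the trace $H^{2n}_c(T^*X,or_{T^*X})\to\Z$ is the \emph{intersection number}
$\sharp$.
\end{enumerate}

\begin{rem}
In \cite{Sch04} the function is $C^2$, and $K=\pi(I)$ for a compact subanalytic
(or definable) set $I\supset df(X)\cap|CC(\F)|$ with $\pi(I)\subset\{f=0\}$.
Every such $K$ satisfies our hypothesis.
\end{rem}

Taking for $f$ the zero function or a squared distance, one recovers the global
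and local index formulas of Dubson and Kashiwara. Taking the real part of a
holomorphic function, one recovers the formula for vanishing cycles conjectured
by Deligne and proved in \cite{Du,Gi,Le98,Sa}; see \cite[cor.~0.1--0.3]{Sch04}.
The earlier real versions, \cite[thm.~9.1]{Ka} and \cite[thm.~9.5.6]{KS}, put
their hypothesis on the \emph{micro-support} of $\F$. Under the weaker hypothesis
above, the complex $(\RG_{\{f\ge0\}}\F)|_{\{f=0\}}$ may be nonzero on the
boundary of every small neighbourhood of $K$. The difficulty is to localize near
$K$ in spite of this.

The proof in \cite{Sch04}, like its model in \cite{KS}, localizes the
\emph{complex}. One writes $K=\{g=0\}$ with $g\ge0$ and replaces $\F$ by
$Rj_*j^*\F$, where $j$ is the inclusion of a tube $\{g<\delta\}$. This creates
new components of the characteristic cycle over $\{g=\delta\}$. They are
estimated in \cite[thm.~1.1]{Sch04} by means of duality and Morse theory on
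stratified spaces with boundary, for a stratification whose nondegenerate
covectors are dense in every conormal fibre. A curve selection argument for the
covectors $df+c\,dg$ then shows that they do not contribute. Characteristic
cycles of such direct images and of nearby cycles can also be obtained from the
limit theorems of \cite[thm.~4.2]{SV} and \cite{FKT}, which are substantial
results in their own right.

We use none of this. We keep $\F$ and an arbitrary Whitney stratification adapted
to it, and we replace the \emph{function} by
\[
\phi=f+t\,(g-\delta)_+^2,\qquad s_+:=\max(s,0).
\]
For large generic $t$, the zero level of $\phi$ closes up near $K$ and acquires
no new critical points. So the intersection number is unchanged, and the formula
for $\phi$ is a plain count of Morse points (theorem~\ref{thm:proper}). To see
that the left hand side of \eqref{eq:main} is also unchanged, we push $\F$
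forward to the plane by $(f,g)$. There the question becomes a comparison of the
cohomology of two convex sets.

The ingredients have the following origins. Theorem~\ref{thm:proper} is a form of
Kashiwara's index theorem \cite[thm.~4.2]{Ka}, and we include its classical Morse
theoretic proof (compare \cite[thm.~1.2]{Sch04}). The use of a defining function
$g$ for $K$ comes from \cite{Sch04}. Studying a function through a map to the
plane is L\^e's method of the Cerf diagram \cite{Le73}. The added term is the
quadratic penalty of constrained optimization, and it recalls the perturbations
in formulas of L\^e--Iomdine type (see \cite{Dut} for the real case). What we
believe to be new is the reduction to the proper case in section~\ref{sec:int}.

\section{Characteristic cycles}\label{sec:cc}

This section recalls the properties of characteristic cycles that we need and
treats the case of a proper function.

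Let $X$ be a real analytic manifold of dimension $n$ with countable topology. Fix
a locally finite Whitney $b$-regular stratification of $X$ by $C^2$-submanifolds
$S$, and put
\[
\Lambda:=\bigcup_S T^*_SX,\qquad
\Upsilon:=\bigcup_S\bigl(\overline{T^*_SX}\setminus T^*_SX\bigr).
\]
The set $\Lambda$ is closed, and $\Upsilon\subset\Lambda$ is the set of
\emph{degenerate} covectors. We assume that the strata are definable in one of
the senses listed in section~\ref{sec:int}. Then $\Upsilon$ is a countable union
of $C^1$-submanifolds of dimension $<n$, by (D1) there. Let $\F$ be a bounded
complex of sheaves of vector spaces over a field, whose cohomology sheaves are
locally constant of finite rank on each stratum.

A point $x\in S$ is \emph{critical} for a $C^1$-function $\psi$ if
$d\psi_x\in\Lambda$, that is, if $d(\psi|S)_x=0$. It is a \emph{Morse point} if,
in addition, $\psi$ is $C^2$ near $x$, $d\psi_x\notin\Upsilon$, and the graph of
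$d\psi$ meets $T^*_SX$ transversally at $d\psi_x$. The last condition says that
the Hessian of $\psi|S$ at $x$ is nondegenerate. A Morse point is an isolated
critical point, because $\Lambda$ coincides with $T^*_SX$ near $d\psi_x$.

Let $W\subset X$ be open and let $\psi$ be a $C^1$-function on $W$. For $a<b$ put
\[
M_\psi(a,b):=\RG\bigl(\{\psi<b\},\RG_{\{\psi\ge a\}}\F\bigr).
\]
This is the cohomology of the pair $(\{\psi<b\},\{\psi<a\})$, so for $a<b<c$
there is a distinguished triangle
\begin{equation}\label{eq:triple}
M_\psi(b,c)\longrightarrow M_\psi(a,c)\longrightarrow M_\psi(a,b)
\xrightarrow{+1}.
\end{equation}
If $\Sigma_\psi:=\{x\in W\mid d\psi_x\in|CC(\F)|\}$ is compact, we abbreviate
\[
\sharp(\psi,W):=\sharp\bigl([d\psi(W)]\cap[CC(\F|W)]\bigr).
\]
Since $|CC(\F)|\subset\Lambda$, the set $\Sigma_\psi$ consists of critical
points. Being defined by a cup product with supports, $\sharp(\psi,W)$ has the
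usual formal properties. It does not change when $W$ is shrunk to a neighbourhood
of $\Sigma_\psi$. It is a sum of local terms $\sharp_x(\psi)$ when $\Sigma_\psi$
is finite. It is constant along a homotopy $\psi_s$, continuous in the
$C^1$-topology, for which all $\Sigma_{\psi_s}$ lie in one compact subset of $W$.

We quote three basic facts of Morse theory for sheaves.
\begin{enumerate}
\item[(M1)] The micro-support of $\F$ lies in $\Lambda$. In particular,
$(\RG_{\{\psi\ge\psi(x)\}}\F)_x=0$ if $x$ is not critical for the $C^1$-function
$\psi$ (\cite[cor.~4.0.3, prop.~4.1.2]{Sch}, \cite[sec.~5.1]{KS}).
\item[(M2)] Let $\psi:W\to J$ be a proper $C^1$-map to an open interval, and let
$a<b$ in $J$. If $[a,b[$ contains no critical value, then $M_\psi(a,b)=0$. This
is the Morse lemma \cite[cor.~5.4.19]{KS}, combined with (M1).
\item[(M3)] At a Morse point $x$ of $\psi$, the complex
$(\RG_{\{\psi\ge\psi(x)\}}\F)_x$ has finite dimensional cohomology, and its Euler
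characteristic is $\sharp_x(\psi)$.
\end{enumerate}
Fact (M3) is the Morse theoretic definition of $CC(\F)$; see \cite{Ka},
\cite[sec.~2, sec.~10]{SV} and \cite[subsec.~5.0.3]{Sch}. Explicitly, near
$d\psi_x$ one has $CC(\F)=\chi(N)\cdot[T^*_SX]$, where $N$ is the normal Morse
datum. If $\tau$ is the Morse index of $\psi|S$ at $x$, then the complex in (M3)
is $N[-\tau]$ \cite[thm.~5.0.1]{Sch}, and the graph of $d\psi$ meets $[T^*_SX]$
with sign $(-1)^\tau$ \cite[eq.~(9.5.18)]{KS}.

\begin{thm}\label{thm:proper}
Let $W\subset X$ be open and let $\phi:W\to J$ be a proper $C^1$-map to an open
interval containing $0$. Suppose that all critical points of $\phi$ lie in a
compact set $L\subset\{\phi=0\}$. Then $\RG(L,\RG_{\{\phi\ge0\}}\F)$ has finite
dimensional cohomology, and
\[
\chi\bigl(\RG(L,\RG_{\{\phi\ge0\}}\F)\bigr)=\sharp(\phi,W).
\]
\end{thm}

\begin{proof}
1.) \emph{One critical level.} Let $\psi:W\to J$ be proper and $C^1$, and let
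$a<b$ in $J$ be such that $]a,b[$ contains no critical value. If
$C\subset\{\psi=a\}$ is compact and contains all critical points on this level,
then
\begin{equation}\label{eq:level}
M_\psi(a,b)\simeq\RG\bigl(\{\psi=a\},\RG_{\{\psi\ge a\}}\F\bigr)
\simeq\RG\bigl(C,\RG_{\{\psi\ge a\}}\F\bigr).
\end{equation}
Indeed, $M_\psi(a,b)\to M_\psi(a,b')$ is an isomorphism for $a<b'<b$, by (M2) and
\eqref{eq:triple}. By properness, the sets $\{a\le\psi<b'\}$ form a neighbourhood
basis of $\{\psi=a\}$ in $\{\psi\ge a\}$. Letting $b'$ tend to $a$ gives the first
isomorphism. The second follows from (M1).

\smallskip
2.) \emph{Perturbation.} Choose $r>0$ with $[-3r,3r]\subset J$, and put
$V:=\{|\phi|<r\}$ and $Q:=\{|\phi|\le2r\}$. Call a $C^1$-function $\psi$ on $W$
\emph{admissible} if $\psi=\phi$ outside $Q$, $|\psi|<3r$ on $Q$, and all critical
points of $\psi$ lie in $V$. The function $\phi$ is admissible. Since $Q$ and
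$Q\setminus V$ are compact and $\Lambda$ is closed, admissibility is preserved by
$C^1$-small perturbations supported in $Q$.

By smoothing we therefore find an admissible $\psi_0$ which is $C^\infty$ on $V$.
Take smooth functions $h_1,\dots,h_m$, supported in $Q$, whose differentials span
$T^*_xX$ at every $x\in V$. For $\lambda\in\R^m$ put
$\psi_\lambda:=\psi_0+\sum\lambda_ih_i$. The map
\[
E:V\times\R^m\to T^*X,\qquad(x,\lambda)\mapsto(d\psi_\lambda)_x
\]
is a submersion. Hence $E^{-1}(\Upsilon)$ is a countable union of $C^1$-manifolds
of dimension $<m$, and each $E^{-1}(T^*_SX)$ is a $C^1$-manifold of dimension
$m$. By Sard's theorem, almost every $\lambda$ lies outside the projection of
$E^{-1}(\Upsilon)$ and is a regular value of all the projections
$E^{-1}(T^*_SX)\to\R^m$. For a small such $\lambda$, the function
$\psi:=\psi_\lambda$ is admissible and all its critical points are Morse points.
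They form a discrete closed subset of $Q$, so there are finitely many.

\smallskip
3.) \emph{Counting.} By admissibility, $\psi:W\to J$ is proper and
$\{\psi<c\}=\{\phi<c\}$ for $c=\pm3r$. Also $M_\phi(-3r,0)=0$ by (M2). So
\eqref{eq:triple} and \eqref{eq:level} give
\[
M_\psi(-3r,3r)=M_\phi(-3r,3r)\simeq M_\phi(0,3r)
\simeq\RG(L,\RG_{\{\phi\ge0\}}\F).
\]
Now cut $[-3r,3r[$ at the critical values of $\psi$. By \eqref{eq:triple},
\eqref{eq:level} and (M3), the complex $M_\psi(-3r,3r)$ has finite dimensional
cohomology, with Euler characteristic $\sum_x\sharp_x(\psi)=\sharp(\psi,W)$.
Finally $\sharp(\psi,W)=\sharp(\phi,W)$, because the functions $(1-s)\phi+s\psi$
have no critical points outside $Q$.
\end{proof}

\section{Intersection formula}\label{sec:int}

The word \emph{definable} refers to any one of the three settings of
\cite{Sch04}:
\begin{enumerate}
\item an o-minimal structure $\mathcal S$ on the real field, with $X=\R^n$ or a
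real analytic $\mathcal S$-manifold \cite{vDr,vDM};
\item an analytic geometric category, with $X$ a real analytic manifold
\cite{vDM,SV};
\item a Nash geometric category, with $X$ a real analytic Nash manifold
\cite[chap.~2]{Sch}.
\end{enumerate}
A complex is \emph{constructible} if there is a finite filtration of $X$ by closed
definable sets such that its cohomology sheaves are locally constant on the
successive differences. We use the following general facts, none of which
involves characteristic cycles. For their validity in the third setting see
\cite[chap.~2]{Sch}.
\begin{enumerate}
\item[(D1)] Finitely many definable subsets of $X$ are unions of strata of some
locally finite definable Whitney $b$-regular $C^2$-stratification, and the
conormal bundles of the strata are definable. For a nonempty definable set $Y$
one has $\dim(\overline Y\setminus Y)<\dim Y$
(\cite[1.19, 4.8]{vDM}, \cite[sec.~10]{SV}, \cite[chap.~4]{vDr}).
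\item[(D2)] A compact definable subset of $X$ is the zero set of a nonnegative
definable $C^1$-function on $X$ (square the function given by
\cite[1.20, 4.22]{vDM}).
\item[(D3)] If $\F$ is constructible, then so is $\RG_Z\F$ for $Z$ closed and
definable. So is $R\Phi_*(\F|B)$ for $B$ compact and definable and
$\Phi:B\to\R^p$ continuous and definable
(\cite[chap.~2]{Sch}; compare \cite[sec.~8.4]{KS}).
\end{enumerate}
We also need the definable form of Sard's theorem.
\begin{enumerate}
\item[(D4)] Fix a stratification as in (D1). A definable $C^1$-function on a
definable open set takes only finitely many values at the critical points in any
compact subset of its domain. In particular it has only countably many critical
values.
\end{enumerate}
To see this, use (D1) to partition the critical set, in a locally finite way,
into connected $C^1$-manifolds, each contained in a stratum. The function is
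constant on each of them.

\begin{thm}\label{thm:main}
Let $\F$ be a bounded constructible complex of sheaves of vector spaces on $X$,
with finite dimensional stalks. Let $f:X\to\R$ be a definable $C^1$-function, and
let $K\subset\{f=0\}$ be a compact definable set containing every $x$ with
$df_x\in|CC(\F)|$. Then $\RG(K,\RG_{\{f\ge0\}}\F)$ has finite dimensional
cohomology, and
\[
\chi\bigl(\RG(K,\RG_{\{f\ge0\}}\F)\bigr)
=\sharp\bigl([df(X)]\cap[CC(\F)]\bigr).
\]
\end{thm}

\begin{proof}
Fix a stratification as in (D1) adapted to $\F$, and a function $g\ge0$ as in
(D2) with $\{g=0\}=K$. Let $B$ be a compact definable neighbourhood of $K$, for
instance a finite union of closed coordinate balls, and let $U$ be its interior.
Choose $\delta_0>0$ with $g\ge\delta_0$ on the compact set $B\setminus U$.

\smallskip
1.) \emph{The choice of $\delta$.} Write $(u,v)$ for the coordinates on $\R^2$,
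and put
\[
\Phi:=(f,g):B\to\R^2,\qquad\G:=R\Phi_*(\F|B),\qquad Z_0:=\{u\ge0\}.
\]
By (D3), the complexes $\G$ and $\RG_{Z_0}\G$ are constructible, and they have
compact support. So $\G$ has locally constant cohomology sheaves outside a compact
definable set $D$ of dimension $\le1$. The frontier of $D\cap\{u<0\}$ is finite by
(D1). Therefore every sufficiently small $\delta\in\;]0,\delta_0[$ has these two
properties:
\begin{enumerate}
\item[a.] the point $(0,\delta)$ is not in the closure of $D\cap\{u<0\}$;
\item[b.] the cohomology sheaves of $\RG_{Z_0}\G$ are constant on
$\{0\}\times\;]0,\delta]$.
\end{enumerate}
Fix such a $\delta$, and put
\[
A:=\{0\}\times[0,\delta],\qquad
L:=\Phi^{-1}(A)=\{x\in B\mid f(x)=0,\ g(x)\le\delta\}.
\]
Then $L$ is compact, and $K=\Phi^{-1}(0,0)\subset L\subset U$.

\smallskip
2.) \emph{The penalty term does not change the intersection number.} Let
$\rho:=(g-\delta)_+^2$, and consider $q:=-f/\rho$ on $\{g>\delta\}$. By (D4) we
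can choose a number $t$ which is not a critical value of $q$ and satisfies
$t(\delta_0-\delta)^2>1+|f|$ on $B$. Put
\[
\phi:=f+t\rho .
\]
This is a definable $C^1$-function, and $\phi>1$ on $B\setminus U$. Hence, for
$0<\epsilon<1$, the set
\[
W:=\{x\in B\mid|\phi(x)|<\epsilon\}\subset U
\]
is open in $X$ and contains $L$, and $\phi:W\to\;]-\epsilon,\epsilon[$ is proper.
By (D4) we can take $\epsilon$ so small that $\phi$ vanishes at all its critical
points in $W$.

On $\{g>\delta\}$ we have $\phi=\rho\,(t-q)$. At a zero of $\phi$ in this set,
$q=t$ and $d\phi=-\rho\,dq$, so by the choice of $t$ the point is not critical. On
$\{g\le\delta\}$ we have $\phi=f$ and $d\phi=df$. It follows that all critical
points of $\phi|W$ lie in $L$, and that $L\subset\{\phi=0\}$.

If $x\in W$ and $d\phi_x\in|CC(\F)|$, then $x$ is critical, so $x\in L$ and
$df_x=d\phi_x\in|CC(\F)|$. By hypothesis $x\in K$. As $\phi=f$ near $K$, we get
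$\sharp(\phi,W)=\sharp(f,X)$. Theorem~\ref{thm:proper} now shows that
$\RG(L,\RG_{\{\phi\ge0\}}\F)$ has finite dimensional cohomology, and that
\begin{equation}\label{eq:phi}
\chi\bigl(\RG(L,\RG_{\{\phi\ge0\}}\F)\bigr)
=\sharp\bigl([df(X)]\cap[CC(\F)]\bigr).
\end{equation}

\smallskip
3.) \emph{The penalty term does not change the cohomology.} Put
\[
Z_t:=\{u+t(v-\delta)_+^2\ge0\}\supset Z_0 .
\]
Then $\Phi^{-1}(Z_t)=B\cap\{\phi\ge0\}$ and $\Phi^{-1}(Z_0)=B\cap\{f\ge0\}$. For
closed $Z\subset\R^2$ one has $\RG_ZR\Phi_*\simeq R\Phi_*\RG_{\Phi^{-1}(Z)}$.
Since $K$ and $L$ lie in the interior of $B$, proper base change gives
\begin{equation}\label{eq:bc}
\RG(L,\RG_{\{\phi\ge0\}}\F)\simeq\RG(A,\RG_{Z_t}\G),\qquad
\RG(K,\RG_{\{f\ge0\}}\F)\simeq(\RG_{Z_0}\G)_{(0,0)} .
\end{equation}

We claim that the natural morphism $\RG_{Z_0}\G\to\RG_{Z_t}\G$ is an isomorphism
at every point of $A$. The sets $Z_0$ and $Z_t$ agree in $\{v<\delta\}$, so only
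the end point $(0,\delta)$ has to be checked. Let $\Delta$ be a small open disc
centred there. By property a, the cohomology sheaves of $\G$ are locally constant
on the half disc $\Delta\setminus Z_0$. Both sets in the inclusion
\[
\Delta\setminus Z_t\subset\Delta\setminus Z_0
\]
are nonempty, open and \emph{convex}, because $u+t(v-\delta)_+^2$ is a convex
function. So the restriction
$\RG(\Delta\setminus Z_0,\G)\to\RG(\Delta\setminus Z_t,\G)$ is an isomorphism. By
the long exact sequences of cohomology with supports, so is
$\RG_{Z_0}(\Delta,\G)\to\RG_{Z_t}(\Delta,\G)$. Shrinking $\Delta$ proves the claim.

A constant sheaf on a half-open interval has no cohomology with compact supports.
The claim and property b therefore give
\[
\RG(A,\RG_{Z_t}\G)\simeq\RG(A,\RG_{Z_0}\G)\simeq(\RG_{Z_0}\G)_{(0,0)} .
\]
By \eqref{eq:bc} this says that
$\RG(L,\RG_{\{\phi\ge0\}}\F)\simeq\RG(K,\RG_{\{f\ge0\}}\F)$, and the theorem
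follows from \eqref{eq:phi}.
\end{proof}

\end{document}
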